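# Profinite rigidity of twisted Alexander polynomials in several variables

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine exactly when two Laurent polynomials in $n$ variables generate the same ideal of the completed group ring after a substitution in $\mathrm{GL}_n(\hat{\mathbb Z})$. This gives a profinite rigidity theorem for twisted Alexander polynomials in any number of variables and any characteristic, with no regularity or reciprocity hypothesis. It follows from a rigidity theorem for arbitrary ideals. As applications, profinite isomorphisms of fully irreducible free-by-cyclic groups are regular, the characteristic varieties of any finitely generated group are profinite invariants up to isogeny, and finite presentability is a profinite invariant of finitely generated metabelian groups.

## 1. Introduction

Throughout, $R$ is a finitely generated commutative ring, $H$ and $H'$ are finitely generated abelian groups, and $A:\hat H\to\hat H'$ is an isomorphism of their profinite completions. We call $A$ *regular* if $AH=H'$.

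Put $\Lambda=R[H]=\bigoplus_{h\in H}Rt^h$ and $\Lambda'=R[H']$. The profinite completion of $\Lambda$ is $\hat\Lambda=\hat R[[\hat H]]$, so $A$ induces an isomorphism $\hat\Lambda\to\hat\Lambda'$. For an ideal $I$ put $\hat I=I\hat\Lambda$. We write $\doteq$ for equality up to a unit.

Let $G$ be a finitely generated group with an epimorphism $\alpha:G\to H$ and a representation $\rho:G\to\mathrm{GL}_N(R)$. The twisted Alexander module is $M=H_i(G;\rho\otimes\alpha)$. Suppose $H$ is torsion-free and $R$ is a normal domain. The *twisted Alexander polynomial* $\Delta$ is then a generator of the divisorial hull of the first nonzero Fitting ideal of $M$. As in [Ue], when we speak of $\Delta$ we assume that this hull is principal. This is automatic if $R$ is a UFD.

A second triple $(G',\alpha',\rho')$ is *profinitely isomorphic to the first over $A$* if there is an isomorphism $\phi:\hat G\to\hat G'$ such that $\hat\alpha'\phi=A\hat\alpha$ and $\hat\rho'\phi$ is conjugate to $\hat\rho$ in $\mathrm{GL}_N(\hat R)$. We assume either that $i\le1$, or that both groups are of type $FP_\infty$ and good in the sense of Serre.

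### Previous results

Ueki [Ue] asked to what extent this relation determines $\Delta$. The best previous results known to me are the following.

* For $H=\mathbb Z$ and $R$ a ring of $S$-integers, Ueki determined the norm of $\Delta$ up to replacing a real factor $v(t)$ by $v(t^{-1})$. He also determined the roots of $\Delta$ up to unknown $p$-adic exponents.
* Hanany [Han, Corollary 1.5], building on Liu [Li2], settled the case $H=\mathbb Z$, $R=\mathbb Z$. If $(f(t))=(g(t^v))$ in $\hat{\mathbb Z}[[\hat{\mathbb Z}]]$ and some root of $f$ is not a root of unity, then $v=\pm1$ and $f(t)\doteq g(t^{\pm1})$.
* In several variables, with $R=\mathbb Z$, Cheetham-West, Ma, Ueki and Yao [CMUY] showed that the completed ideals correspond. They recovered the polynomial *assuming* that $A$, or a $\hat{\mathbb Z}^\times$-multiple of $A$, is regular. Regularity is known when both groups are hyperbolic 3-manifold groups [Li1, Xu, Han].
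* Suciu [Su] matched complex characteristic varieties up to isogeny, *assuming* that they are unions of torsion translates of subtori. He raised the question of removing that assumption.

### New results

Let $H$ be torsion-free and let $R$ be a normal domain with fraction field $\kappa$. Every linear representation of $G$ over a field is defined over such an $R$.

Call $t^h-\zeta$ *cyclotomic* if $h\in H$ is primitive and $\zeta\in\bar\kappa$ is a root of unity. Every nonzero $f\in\Lambda$ can be written

$$f\doteq f_0\prod_{j}(t^{h_j}-\zeta_j).\tag{1}$$

Here the binomials are cyclotomic, parallel $h_j$ are equal, and $f_0\in\Lambda$ has nonzero constant term and no cyclotomic factor (see §7). Let $L_f$ be the smallest direct summand of $H$ containing the support of $f_0$.

**Theorem A.** *Let $f$ be as in (1) and let $g\in\Lambda'$. Then $A(f\hat\Lambda)=g\hat\Lambda'$ if and only if the following hold:*

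* *(a) $AL_f\subset H'$;*
* *(b) $Ah_j=u_jh_j'$ for some $u_j\in\hat{\mathbb Z}^\times$ and $h_j'\in H'$ depending only on $h_j$;*
* *(c) $g\doteq A(f_0)\prod_j\bigl(t^{h'_j}-\zeta_j^{1/u_j}\bigr)$.*

*For triples that are profinitely isomorphic over $A$, conditions (a)–(c) hold with $f=\Delta$ and $g=\Delta'$.*

This answers [Ue, Question 5.1] completely, in any number of variables.

**Corollary B.** *Consider triples that are profinitely isomorphic over $A$.*

1. *Let $H=H'=\mathbb Z$ and $A=v$. If some root of $\Delta$ in $\bar\kappa^\times$ is not a root of unity, then $v=\pm1$ and $\Delta'(t)\doteq\Delta(t^v)$. Otherwise $\Delta\doteq c\prod(t-\zeta_j)$ and $\Delta'\doteq c\prod(t-\zeta_j^{1/v})$ with $c\in R$.*
2. *If $L_\Delta=H$, then $A$ is regular. If $L_\Delta=H$ or $\Delta$ has no cyclotomic factor, then $\Delta'\doteq b(\Delta)$ for an isomorphism $b:H\to H'$.*
3. *If $R=\mathbb Z$ and $\Delta$ is normalized to have nonzero constant term, then $\Delta'\doteq b(\Delta)$ for a linear map $b:H_{\mathbb Q}\to H'_{\mathbb Q}$ of determinant $\pm1$.*

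Part 3 applies to the multivariable Alexander polynomial of every finitely generated group, and in particular of every link. Example 7.3 shows that $b$ cannot always be chosen integral.

Theorem A comes from a result about all ideals. Following Roseblade [Ro], attach two subgroups of $H$ to a prime $P\subset\Lambda$:

* $D(P)=\{h: t^h-1\in P\}$;
* $C(P)$, the smallest subgroup $C$ such that $P$ is generated by $P\cap R[C]$.

The condition on $C$ says that $P$ is homogeneous for the $H/C$-grading. It follows that $C(P)$ exists and contains $D(P)$. Let $\bar P$ be the image of $P\cap R[C(P)]$ in $R[C(P)/D(P)]$.

**Theorem C.** *Let $R$ and $H$ be arbitrary, and suppose $A\hat I=\hat I'$ for ideals $I\subset\Lambda$ and $I'\subset\Lambda'$. Then the relation $A\hat P=\hat P'$ is a bijection between the minimal primes of $I$ and those of $I'$. For corresponding primes, $A\widehat{D(P)}=\widehat{D(P')}$, and $A$ induces an isomorphism of discrete groups*

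$$\theta:C(P)/D(P)\longrightarrow C(P')/D(P')$$

*with $\theta\bar P=\bar P'$. Moreover $\Lambda/P\cong\Lambda'/P'$ as $R$-algebras.*

For an algebraically closed field $k$, the characteristic varieties of $G$ are
$$\mathcal V_s(G,k)=\{\chi\in\mathrm{Hom}(G,k^\times):\dim H_1(G;k_\chi)\ge s\},\qquad s\ge1.$$

**Theorem D.** *Let $G,G'$ be finitely generated groups with abelianizations $H,H'$, and let $A$ be induced by an isomorphism $\hat G\to\hat G'$.*

1. *If $G=F_n\rtimes_\varphi\mathbb Z$ with $n\ge2$ and $\varphi$ fully irreducible, then $A$ is regular.*
2. *For every $k$ and $m\geq1$ there is an injection $b:H\to H'$ with finite cokernel and $b\equiv A\pmod m$ such that, for all $s$, the map $X'\mapsto b^*X'$ is a bijection from the irreducible components of $\mathcal V_s(G',k)$ to those of $\mathcal V_s(G,k)$. Corresponding components are isomorphic varieties.*
3. *If $G$ is metabelian and $G'$ is residually finite, then a linear isomorphism $H^1(G';\mathbb R)\to H^1(G;\mathbb R)$ matches their Bieri–Strebel invariants. In particular, $G'$ is finitely presented if and only if $G$ is.*

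Hanany obtained part 1 for two such free-by-cyclic groups, conditionally on regularity up to a unit [Han, §4.3]; compare [HK, Question 1.1]. Here the result is unconditional and $G'$ is arbitrary. Part 2 removes Suciu's assumption in degree one. Part 3 answers [HLPSV, Question 1.8] for metabelian groups.

The main idea is as follows. Modulo $p$, the map $A$ acts algebraically on each infinitesimal neighbourhood of the identity of the character torus. It therefore respects the higher Gauss maps of a subvariety, and these determine a point up to the stabilizer. (Such Gauss maps are used for another purpose in [Ab].) Kummer theory then controls the remaining translation in characteristic zero.

## 2. Regularity on a subquotient

We use the following standard facts. Completion is exact on finitely generated abelian groups, and $H\cap\hat D=D$ for every subgroup $D\le H$. The ring $\hat\Lambda$ is the product of the completions $\hat\Lambda_{\mathfrak m}$ at the maximal ideals. It is faithfully flat over $\Lambda$, so $\hat I\cap\Lambda=I$, and $\hat I$ is closed.

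Put $T(B)=\mathrm{Hom}(H,B^\times)$ for an $R$-algebra $B$, and let $V\subset T$ be the closed subscheme defined by $I$. Define $V'\subset T'$ in the same way.

Call $B$ *locally finite* if its finitely generated subrings are finite. Finite-dimensional $\bar{\mathbb F}_p$-algebras are examples. For such $B$, every $x\in T(B)$ extends continuously to $\hat H$. The formula $ax=x\circ A^{-1}$ then defines a group isomorphism $a:T(B)\to T'(B)$, natural in $B$. Closed ideals are intersections of open ideals, so

$$A\hat I=\hat I'\iff a(V(B))=V'(B)\text{ for all locally finite }R\text{-algebras }B.\tag{2}$$

Let $D\le C\le H$. We say that $A$ is *regular on $C/D$* if $A\hat D=\hat D'$ for some $D'\le H'$, and $AC\subset H'+\hat D'$. In that case $A$ induces an isomorphism $\theta$ from $C/D$ onto a subgroup $C'/D'$ of $H'/D'$, and $A\hat C=\hat C'$.

**Lemma 2.1.** *Suppose $A$ is regular on $C/D$.*

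1. *It is regular on $C_1/D_1$ whenever $D\le D_1\le C_1\le C$.*
2. *It remains regular if $D$ is replaced by a finite-index subgroup, or $C$ by a finite-index overgroup.*
3. *The map $\theta$ extends to an isomorphism $H/D\to H'/D'$.*

*Proof.* For part 1, define $D_1'$ by $D_1'/D'=\theta(D_1/D)$.

If $D_0\le D$ has finite index, then $A\hat D_0$ is open in $\hat D'$. So it equals $\hat D_0'$ for a finite-index subgroup $D_0'\le D'$, and $H'+\hat D_0'=H'+\hat D'$. The assertion about $C$ holds because $\hat H'/(H'+\hat D')\cong(\hat{\mathbb Z}/\mathbb Z)^r$ is torsion-free.

For part 3 we may therefore assume that $H/C$ is free. Then $H'/C'$ has the same completion, so it is free of the same rank. Choose splittings. ∎

Suppose $A$ is regular on $C/D$ and $x\in T(B)$, with $B$ locally finite. Then

$$x|_D=1\iff (ax)|_{D'}=1,\quad\text{and in that case }x|_{C/D}=(ax)\circ\theta.\tag{3}$$

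For an ideal $\mathfrak a\subset R[C/D]$, let $\mathfrak a^+\subset\Lambda$ be the ideal generated by its preimage in $R[C]$. The map $\mathfrak a\mapsto\mathfrak a^+$ is injective, and $P=\bar P^+$ for a prime $P$. By (2) and (3),

$$A\,\widehat{\mathfrak a^+}=\widehat{(\theta\mathfrak a)^+}.\tag{4}$$

## 3. Two lemmas on profinite powers

The first lemma is a simultaneous form of a theorem of Chevalley [Ch].

**Lemma 3.1.** *Let $O$ be a ring of $S$-integers in a number field $F$, and put $E=O^\times$. Let $z_1,\dots,z_m\in\hat E\setminus\{1\}$. Then there are infinitely many primes $\mathfrak p$ such that every $z_j$ has nontrivial image in $(O/\mathfrak p)^\times$.*

*Proof.* The torsion subgroup of $\hat E$ is the group of roots of unity of $F$. Let $w$ be its order. It injects into $(O/\mathfrak p)^\times$ for almost all $\mathfrak p$, so we may assume that every $z_j$ has infinite order. Choose $n$ such that every $z_j$ has order greater than $mw$ in $\hat E/\hat E^n=E/E^n$, and choose representatives $e_j\in E$.

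Put $F_1=F(\mu_n)$ and $\Gamma=\mathrm{Gal}(F_1/F)\subset(\mathbb Z/n)^\times$. The group $E/E^n$ embeds in $F^\times/F^{\times n}$. The kernel of $F^\times/F^{\times n}\to F_1^\times/F_1^{\times n}$ is $H^1(\Gamma,\mu_n)$. This group is killed by $n$ and, since $\Gamma$ is abelian, by $g-1$ for every $g\in\Gamma$. The greatest common divisor of these integers is $|\mu_n(F)|$, which divides $w$. Hence $[F_1(e_j^{1/n}):F_1]>m$ for each $j$.

A finite group is not the union of $m$ subgroups of index greater than $m$. So some element of $\mathrm{Gal}(F_1(e_1^{1/n},\dots,e_m^{1/n})/F_1)$ moves every $e_j^{1/n}$. By Chebotarev's theorem, there are infinitely many primes of $F_1$ at which no $e_j$ is an $n$-th power in the residue field. At these primes no $z_j$ reduces to $1$. ∎

The $p$-part of the second lemma uses the standard argument for Leopoldt's conjecture in function fields; see [Ki].

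**Lemma 3.2.** *Let $U$ be a smooth irreducible affine variety over $k=\bar{\mathbb F}_p$, let $y_0\in U(k)$, and put $E=\{e\in\mathcal O(U)^\times:e(y_0)=1\}$. Suppose $\eta\in\hat E$ evaluates to $1$ at every point of $U(B)$, for every finite-dimensional local $k$-algebra $B$. Then $\eta=1$.*

*Proof.* By the Rosenlicht–Samuel unit theorem, $E$ is free abelian of finite rank. The elements $\eta$ in question form a closed subgroup of $\hat E$, so we may assume $\eta\in E\otimes\mathbb Z_\ell$ for one prime $\ell$.

Suppose $\ell\ne p$. The image of the evaluation map $U(k)\to\mathrm{Hom}(E,k^\times)$ contains the identity, so it generates a closed subgroup [Bo, 2.2]. No nontrivial algebraic character is trivial on this subgroup, so it is the whole torus. Thus every homomorphism $E\to k^\times$ kills $\eta$. Since $k^\times\supset\mu_{\ell^\infty}$, we get $\eta=1$.

Suppose $\ell=p$ and $\eta\neq1$. The image of $\eta$ in $\hat{\mathcal O}_{U,y_0}^\times$ is $1$. That group has no $p$-torsion. Extracting $p$-th roots of $\eta$, we obtain an element of $E\otimes\mathbb Z_p$ that is not a $p$-th power and still has image $1$. Hence some $e\in E\setminus E^p$ is a $p$-th power in $\hat{\mathcal O}_{U,y_0}$. Then $de=0$, so $e\in k(U)^p$. Normality of $U$ gives $e\in E^p$, a contradiction. ∎

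## 4. Components in characteristic $p$

In §§4–5 we assume that $R=\mathbb Z$, that $H$ is torsion-free, and that $A\hat I=\hat I'$.

Let $X$ be an irreducible closed subset of $T(\Omega)$, with $\Omega$ algebraically closed. Let $K(X)$ be the group of $h\in H$ such that $t^h$ is constant on $X$. Let $L(X)$ be the group of $h$ such that $t^h$ is trivial on the identity component of $\mathrm{Stab}(X)=\{s:sX=X\}$. Then $K(X)\subset L(X)$, and both are direct summands of $H$.

**Proposition 4.1.** *Let $k=\bar{\mathbb F}_p$ and let $X$ be an irreducible component of $V(k)$. Then $A$ is regular on $L(X)/K(X)$.*

*Proof.* We work over $k$, and $B$ denotes a finite-dimensional $k$-algebra. By naturality, $a$ identifies the completed local ring of $T$ at $x\in T(k)$ with that of $T'$ at $ax$. By (2), it matches the ideals of $V$ and $V'$.

Completed local rings of reduced varieties are reduced. We may therefore give $V$ and $V'$ their reduced structures and still have $a(V(B))=V'(B)$. Also, $a$ matches the smooth loci $V^\circ$ and $V'^\circ$. For a component $X$ write $X^\circ=X\cap V^\circ$.

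*Step 1: Gauss maps.* Let $T_r$ be the $r$-th infinitesimal neighbourhood of $1\in T$. If $q>r$ is a power of $p$, then $T_r\subset\operatorname{Spec}k[H/qH]$. So $A\bmod q$ gives an isomorphism of schemes $T_r\cong T'_r$ that induces $a$. We use it to identify them.

The scheme $\{(x,s)\in V^\circ\times T_r: xs\in V\}$ is isomorphic to the $r$-th neighbourhood of the diagonal of $V^\circ$. It is therefore finite and locally free over $V^\circ$. It defines a morphism

$$\gamma_r:V^\circ\to\mathrm{Gr},\qquad x\mapsto x^{-1}V\cap T_r,$$

where $\mathrm{Gr}$ is the union of the Grassmannians of quotients of $\mathcal O(T_r)$. Define $\gamma_r':V'^\circ\to\mathrm{Gr}$ in the same way. Then

$$\gamma_r'(ax)=\gamma_r(x)\qquad\text{for all }x\in V^\circ(B).\tag{5}$$

Indeed, both sides are finite $B$-schemes inside $T_r\times\operatorname{Spec}B$. They have the same points in every finite $B$-algebra, because $a$ is a homomorphism carrying $V$ to $V'$.

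Let $x_1,x_2\in V^\circ(k)$ lie on components $X_1,X_2$. The equalities $\gamma_r(x_1)=\gamma_r(x_2)$ for all $r$ say that $x_1^{-1}X_1$ and $x_2^{-1}X_2$ have the same completion at $1$. Equivalently, these two varieties are equal.

The closed subsets $\{\gamma_r(x_1)=\gamma_r(x_2)\}$ of $V^\circ\times V^\circ$ decrease with $r$, so they stabilize. Fix a large $r$ and drop it from the notation. Then

$$\gamma(x_1)=\gamma(x_2)\iff x_1^{-1}X_1=x_2^{-1}X_2,\tag{6}$$

and the same holds for $\gamma'$.

*Step 2: matching components.* Let $Z(X)$ be the Zariski closure of $\gamma(X^\circ)$. For any $x\in X^\circ(k)$, it is also the closure of the image of $\operatorname{Spec}\hat{\mathcal O}_{X,x}$. So (5) gives $Z(X)=Z(Y)$ whenever $Y$ is a component of $V'$ such that $a(X^\circ(k))$ meets $Y^\circ(k)$. Fix such a $Y$ and put $Z=Z(Y)$.

Let $X_1,\dots,X_s$ be the components of $V$ with $Z(X_j)=Z$. By the preceding paragraph, $a^{-1}(Y^\circ(k))\subset\bigcup X_j^\circ(k)$. The sets $\gamma(X_j^\circ)$ and $\gamma(X^\circ)$ are constructible and dense in $Z$, so they meet. By (6), $X_j=c_jX$ for some $c_j\in T(k)$. Each $c_j$ has finite order.

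*Step 3: algebraicity.* We claim that

$$AL(X)\subset H'+\widehat{K(Y)},\qquad AK(X)\subset\widehat{K(Y)}.\tag{7}$$

The quotients of $\hat H'$ by the two right-hand sides are torsion-free. So, given $h\in L(X)$, we may replace it by a positive multiple. Arrange that $t^h$ is trivial on $\mathrm{Stab}(X)$ and on every $c_j$.

By (6), $t^h$ is constant on the fibres of $\gamma:X^\circ\to Z$. It is therefore purely inseparable over $k(Z)$ [Bo, AG.18.2]. After multiplying $h$ by a power of $p$, we have $t^h=\psi\circ\gamma$ on $X$ for some $\psi\in k(Z)^\times$. Both $t^h$ and $\gamma$ are unchanged by the translation $X\to X_j$, so this identity holds on every $X_j$.

Choose a nonempty affine open $U\subset Y^\circ$ that $\gamma'$ maps into the locus where $\psi$ is regular and invertible. Put $e=\psi\circ\gamma'\in\mathcal O(U)^\times$. Let $B$ be local and $y\in U(B)$. Then $x=a^{-1}y$ lies in some $X_j^\circ(B)$, and (5) gives

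$$y(Ah)=x(h)=\psi(\gamma(x))=e(y).$$

Fix $y_0\in U(k)$ and let $E$ be as in Lemma 3.2. The homomorphism $\nu:H'\to E$ given by $h'\mapsto t^{h'}/y_0(h')$ has kernel $K(Y)$. By Lemma 3.2, $\hat\nu(Ah)=e/e(y_0)$. This element lies in $E\cap\widehat{\nu(H')}=\nu(H')$, so $Ah\in H'+\widehat{K(Y)}$. If $h\in K(X)$, then $\psi$ is constant and $\hat\nu(Ah)=1$. This proves (7).

The relation between $X$ and $Y$ is symmetric, so also $A^{-1}K(Y)\subset\widehat{K(X)}$. Hence $A\widehat{K(X)}=\widehat{K(Y)}$, which completes the proof. ∎

## 5. Components in characteristic zero

**Proposition 5.1.** *Let $X$ be an irreducible component of $V(\bar{\mathbb Q})$, and put $D=\{h:t^h|_X=1\}$. Then $A$ is regular on $L(X)/D$.*

*Proof.* Write $K=K(X)$, $L=L(X)$ and $d=\dim X$. Choose a ring $O$ of $S$-integers over which the finitely many varieties and points used below are defined, enlarging it when necessary. A bar denotes reduction to $k=\overline{O/\mathfrak p}$.

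A first-order statement with parameters in $O$ that holds in $\bar{\mathbb Q}$ also holds in $k$ for almost all $\mathfrak p$. Irreducibility and dimension are likewise preserved for almost all $\mathfrak p$. These are quantifier elimination and the Bertini–Noether theorem [FJ].

*Step 1: regularity on $L/K$.* For almost all $\mathfrak p$, the components of $V(k)$ and $V'(k)$ are the reductions of the components in characteristic zero. Moreover $L(\bar X)=L$ and $K(\bar X)=K$. Indeed, it is a first-order statement that $\mathrm{Stab}(X)$ is given by specified binomial equations. The same is true of the equality $(XX^{-1})^m=\mathrm{Hom}(H/K,\mathbb G_m)$, which holds for the $m$-fold product set when $m$ is large.

By Proposition 4.1, $A$ is regular on $L/K$. Let $\theta:L/K\to L'/K'$ be the induced isomorphism. The groups $K'$ and $L'$ are direct summands of $H'$.

*Step 2: the translation.* Fix $x_0\in X$. The variety $x_0^{-1}X$ is the preimage in $\mathrm{Hom}(H/K,\mathbb G_m)$ of an irreducible variety $W\subset\mathrm{Hom}(L/K,\mathbb G_m)$ with finite stabilizer. Put

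$$Y_0=\{y\in\mathrm{Hom}(H'/K',\mathbb G_m):y\circ\theta\in W\}.$$

This variety is irreducible of dimension $d$, and its stabilizer has finite image in $\mathrm{Hom}(L',\mathbb G_m)$. So there are finitely many homomorphisms $\chi_1,\dots,\chi_m:L'\to E=O^\times$ with the following property:

> If $yY_0$ is a component of $V'$, then $y|_{L'}$ is one of the $\chi_j$.

Once the components of $V'$ are listed, this is a first-order statement. It therefore persists modulo almost all $\mathfrak p$.

By (3), $a(\bar X)=a(\bar x_0)\bar Y_0$. This is an irreducible closed subset of $V'(k)$ of dimension $d$. Since $a$ preserves completed local rings, it contains a point at which $V'_k$ has local dimension $d$. It is therefore a component. So for almost all $\mathfrak p$,

$$a(\bar x_0)|_{L'}\in\{\bar\chi_1,\dots,\bar\chi_m\}.$$

The left side is the reduction of $\xi=\hat x_0\circ A^{-1}:L'\to\hat E$. Suppose $\xi\ne\chi_j$ for every $j$. Choose $h_j'\in L'$ with $z_j=\xi(h_j')/\chi_j(h_j')\ne1$. Then for almost all $\mathfrak p$ some $z_j$ reduces to $1$, contrary to Lemma 3.1. Hence $\xi$ is one of the $\chi_j$, and in particular takes values in $E$.

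*Step 3: conclusion.* Define
$$\iota=(\theta,x_0):L\to L'/K'\times E,\qquad \iota'=(\mathrm{pr},\xi):L'\to L'/K'\times E.$$
Then $\hat\iota=\hat\iota'\circ A$ and $\ker\iota=D$. So $A\hat D=\hat D'$, where $D'=\ker\iota'$. For $h\in L$, the element $\iota(h)=\hat\iota'(Ah)$ lies in the closure of $\iota'(L')$, hence in $\iota'(L')$. Thus $Ah\in L'+\hat D'$. ∎

## 6. Proof of Theorem C

We first show that $A$ is regular on $C(P)/D(P)$ for every minimal prime $P$ of $I$.

*Case 1: $R=\mathbb Z$ and $H$ is torsion-free.* Let $\Omega$ be $\bar{\mathbb Q}$ or $\bar{\mathbb F}_p$, according to the characteristic of $\Lambda/P$. Let $X$ be a component of the zero set of $P$ in $T(\Omega)$. Then $X$ is a component of $V(\Omega)$, and $P=\{f:f|_X=0\}$.

The torus $\mathrm{Hom}(H/L(X),\Omega^\times)$ stabilizes $X$. By independence of characters, $P$ is homogeneous for the $H/L(X)$-grading. So $C(P)\subset L(X)$.

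In characteristic zero, apply Proposition 5.1 and Lemma 2.1. In characteristic $p$, the group $D(P)$ has finite index in $K(X)$, because $\Omega^\times$ is torsion. Apply Proposition 4.1 and Lemma 2.1.

*Case 2: $R=\mathbb Z$.* Choose epimorphisms $\mathbb Z^n\to H$ and $\mathbb Z^n\to H'$. By Gaschütz's lemma on lifting generators [FJ], $A$ lifts to an automorphism of $\hat{\mathbb Z}^n$. By (2), the preimages of $I$ and $I'$ in $\mathbb Z[\mathbb Z^n]$ satisfy the hypothesis of the theorem.

Apply Case 1 to the preimage $\tilde P$ of $P$. The image of $D(\tilde P)$ in $H$ is $D(P)$, and the image of $C(\tilde P)$ contains $C(P)$. Both conditions defining regularity pass to images.

*Case 3: general $R$.* Replace $R$ by $R/(P\cap R)$ and invert the nonzero members of a finite generating set. This preserves the hypothesis, by (2). It also preserves the minimality of $P$ and the groups $C(P)$ and $D(P)$. So we may assume that $R$ is a quotient of $\mathbb Z[H_0]$, with $H_0$ free abelian of finite rank.

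By (2), the preimages of $I$ and $I'$ in $\mathbb Z[H_0\oplus H]$ and $\mathbb Z[H_0\oplus H']$ satisfy the hypothesis for $\mathrm{id}\oplus A$. By Case 2, this map is regular on $\tilde C/\tilde D$, where $\tilde C$ and $\tilde D$ belong to the preimage of $P$.

We have $D(P)=\tilde D\cap H$. So $A\widehat{D(P)}=\hat D'$ with $D'=\tilde D'\cap H'$. The projection of $\tilde C$ to $H$ contains $C(P)$.

Put $Q=(H_0\oplus H')/\tilde D'$, and let $(h_0,h)\in\tilde C$. The image of $(h_0,Ah)$ in $\hat Q$ lies in $Q$. So the image of $Ah$ lies in $Q\cap\widehat{H'/D'}=H'/D'$. This proves regularity.

*The bijection.* Let $Q_1,\dots,Q_s$ be the minimal primes of $I'$. By (4) and the above, applied to $A^{-1}$, there are ideals $J_j\subset\Lambda$ with $A\hat J_j=\hat Q_j$. A power of $\prod Q_j$ lies in $I'$, so a power of $\prod J_j$ lies in $I\subset P$. Hence $\hat Q_j\subset A\hat P$ for some $j$.

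By symmetry, $A\hat P_1\subset\hat Q_j$ for some minimal prime $P_1$ of $I$. Then $P_1\subset P$, so $P_1=P$ and $A\hat P=\hat Q_j$. This argument and its mirror image give the bijection.

Let $\theta:C(P)/D(P)\to C'/D'$ be the induced isomorphism. By (4), $P'=(\theta\bar P)^+$. Hence $D'\subset D(P')$ and $C'\supset C(P')$. The corresponding inclusions for $A^{-1}$ force equality, and then $\bar P'=\theta\bar P$. An extension of $\theta$ as in Lemma 2.1(3) induces $\Lambda/P\cong\Lambda'/P'$. ∎

## 7. Twisted Alexander polynomials

The following comparison is essentially in [Ue, CMUY]. We include a proof in our generality.

**Lemma 7.1.** *For triples that are profinitely isomorphic over $A$, we have $A\,\widehat{\mathrm{Fitt}_jM}=\widehat{\mathrm{Fitt}_jM'}$ for all $j$. When the polynomials are defined, $A(\Delta\hat\Lambda)=\Delta'\hat\Lambda'$.*

*Proof.* For a finite $G$-module $W$, the Pontryagin dual of $H_i(G;W)$ is $H^i(G;W^\vee)$. This equals $H^i(\hat G;W^\vee)$, always for $i\le1$ and by goodness otherwise. So for corresponding finite-index ideals $J,J'$ we obtain compatible $A$-semilinear isomorphisms

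$$H_i(G;(\Lambda/J)^N)\cong H_i(G';(\Lambda'/J')^N).$$

The module $M$ and the groups on the left are computed by one three-term complex of finitely generated free $\Lambda$-modules and its reductions. For $i=1$, replace the module of 2-chains by a finitely generated free summand with the same image.

Inverse limits of finite groups are exact and $\hat\Lambda$ is flat. Passing to the limit gives $M\otimes\hat\Lambda\cong M'\otimes\hat\Lambda'$. Fitting ideals commute with base change, which proves the first assertion.

The first nonzero Fitting ideal has the form $\Delta\mathfrak b$, where $\mathfrak b$ lies in no height-one prime. Each $\hat\Lambda_{\mathfrak m}$ is a normal domain, since $\Lambda$ is normal and excellent. By flatness, $\mathfrak b\hat\Lambda_{\mathfrak m}$ lies in no height-one prime. So $\Delta\hat\Lambda_{\mathfrak m}$ is the divisorial hull of the completed Fitting ideal. The second assertion follows factor by factor. ∎

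**Proof of Theorem A.** We first justify (1). For a primitive $h$, the polynomial $\prod_{h_j=h}(z-\zeta_j)$ is Galois invariant, and its roots are separable over $\kappa$ and integral over $R$. It therefore lies in $R[z]$. It is monic with unit constant term, so dividing $f$ by these factors leaves $f_0\in\Lambda$. The same reasoning shows that the product in (c) lies in $\Lambda'$.

Assume $A(f\hat\Lambda)=g\hat\Lambda'$. Let $q$ be an irreducible factor of $f$ in $\kappa[H]$, normalized to have nonzero constant term. Then $P=q\kappa[H]\cap\Lambda$ is a minimal prime of $(f)$.

The part of $q$ supported in $C(P)$ is a nonzero multiple of $q$ whose support lies in that of $q$. Comparing Newton polytopes shows that it equals $q$. Thus $\operatorname{supp}q\subset C(P)$.

If $q$ divides $f_0$, then $D(P)=0$, because $t^h-1$ has only cyclotomic factors for $h\neq0$. Theorem C gives $A(\operatorname{supp}q)\subset H'$. These supports generate a group containing $\operatorname{supp}f_0$. Since $\hat H'/H'$ is torsion-free, (a) follows.

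If $q$ is divisible by $t^{h_j}-\zeta_j$, then $D(P)=m\mathbb Zh_j$ for some $m\geq1$. Theorem C gives $A(m\hat{\mathbb Z}h_j)=m'\hat{\mathbb Z}h'_j$ with $h'_j\in H'$ primitive and $m'\ge1$. Since $Ah_j$ is part of a basis of $\hat H'$, we have $m=m'$. This gives (b).

Now assume (a) and (b), and let $g_1$ be the right side of (c). We claim that $A(f\hat\Lambda)=g_1\hat\Lambda'$. Adjoining the $\zeta_j$ to the normal domain $R$ gives a finite free extension, so we may check this over the larger ring. There it suffices to treat one cyclotomic factor at a time. For $x\in T(B)$ with $B$ locally finite,

$$x(h_j)=\zeta_j\iff(ax)(h'_j)^{u_j}=\zeta_j\iff(ax)(h'_j)=\zeta_j^{1/u_j}.$$

So the claim follows from (2). By faithful flatness, $g\hat\Lambda'=g_1\hat\Lambda'$ holds exactly when $g\doteq g_1$. This proves both directions of the criterion. The last assertion follows from Lemma 7.1. ∎

For $u\in\hat{\mathbb Z}^\times$ put $H_{[u]}=\{h\in H:Ah\in uH'\}$. This is a direct summand of $H$, depending only on $\pm u$. Conditions (a) and (b) say that $L_f\subset H_{[1]}$ and $h_j\in H_{[u_j]}$.

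**Lemma 7.2.** *The sum of the $H_{[u]}$, for $u\in\hat{\mathbb Z}^\times/\{\pm1\}$, is direct. In particular, only finitely many of them are nonzero.*

*Proof.* Otherwise take a shortest relation $h_0=h_1+\dots+h_s$, with $0\neq h_j\in H_{[u_j]}$ and the classes $\pm u_j$ distinct. By minimality, $h_1,\dots,h_s$ are linearly independent. Write $Ah_j=u_jh'_j$. Then $h'_1,\dots,h'_s$ are also independent.

Choose $\lambda:H'\to\mathbb Z$ that is nonzero on $h_1'$ and zero on $h_2',\dots,h_s'$. Then $u_0\lambda(h_0')=u_1\lambda(h_1')$. So $u_0/u_1\in\mathbb Q\cap\hat{\mathbb Z}^\times=\{\pm1\}$, a contradiction. ∎

**Proof of Corollary B.** Parts 1 and 2 follow directly from Theorem A and Lemma 2.1(3).

For part 3, choose representatives $u$ of the classes $\pm u$, including $u=1$. Define $b$ on $S=\bigoplus H_{[u]}$ by $b=u^{-1}A$ on $H_{[u]}$. Over $\mathbb Z$, the multiset of the $\zeta_j$ in a given direction is invariant under $\zeta\mapsto\zeta^{1/u}$. So (c) reads $\Delta'\doteq b(\Delta)$.

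We have $\widehat{bS}=A\hat S$. Hence $b$ is injective and $H/S\cong H'/bS$. Thus $S$ and $bS$ have the same index in their saturations, and $b$ extends to a rational map of determinant $\pm1$. ∎

**Example 7.3.** For $q=1,2$ put $z_q=x^qy^5$ and

$$G_q=\langle x,y,c,d\mid [x,y]=1,\ xcx^{-1}=c^{-1},\ z_qdz_q^{-1}=d^{-1}\rangle.$$

Choose $u\in\hat{\mathbb Z}^\times$ with $u\equiv2\pmod5$. The automorphism $x\mapsto x^u$, $y\mapsto x^{(2-u)/5}y$ of $\hat{\mathbb Z}^2$ sends $z_1$ to $z_2$. In a profinite group, $x$ inverts $c$ if and only if $x^u$ does. Hence $\hat G_1\cong\hat G_2$.

For the maximal free abelian quotient $\mathbb Z^2$, the Alexander module of $G_q$ is $\Lambda/(1+x)\oplus\Lambda/(1+z_q)$. So $\Delta_q=(1+x)(1+x^qy^5)$. Two exponent vectors of $\Delta_1$ are congruent modulo $5$, whereas no two exponent vectors of $\Delta_2$ are. The polynomials are therefore inequivalent under $\mathrm{GL}_2(\mathbb Z)$ and multiplication by units.

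## 8. Proof of Theorem D

### 8.1 Free-by-cyclic groups

We combine Theorem A with Liu's method of detecting periodic orbits by finite representations [Li1], adapted to free-by-cyclic groups in [HK]. We use the following known results.

* The automorphism $\varphi$ has an expanding irreducible train track representative $\sigma:\Gamma\to\Gamma$ [BH].
* At each vertex, the turns crossed by the paths $\sigma^m(e)$ connect all directions. That is, the local Whitehead graphs are connected [Ka].
* Only finitely many points of $\Gamma$ are endpoints of nontrivial periodic Nielsen paths [FH, §2].
* The group $G$ is conjugacy separable [DHKT].
* Some finite-index subgroup $K\le F_n$ is normalized by an element $s\in G\setminus F_n$ that acts on $H_1(K;\mathbb C)$ with an eigenvalue off the unit circle [Had, Theorem 1.5].

We may factor out the torsion of $H$ and $H'$. Let $\alpha:G\to H$ and $\deg:G\to\mathbb Z$ be the projections. Elements of $G$ of degree $m\geq0$ are identified with the lifts of $\sigma^m$ to the universal cover $\tilde\Gamma$.

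Orient each edge $e$ and choose a lift $\tilde e$. Form the transition digraph, with one arrow $e\to e'$ for each passage of $\sigma(e)$ over $e'$. It is strongly connected.

A walk $w$ of length $|w|$ from $e$ to $e'$ determines a segment of $\tilde e$, and a lift $g_w\in G$ of $\sigma^{|w|}$ mapping this segment homeomorphically onto $\tilde e'$. Let $\epsilon_w=\pm1$ record whether the orientation is preserved. Both $g_w$ and $\epsilon_w$ are multiplicative under composition of walks. If $w$ is closed, then $g_w$ fixes a point $\tilde x_w$ of the segment.

Let $\mathcal P$ be the finite set consisting of the periodic vertices and the endpoints of periodic Nielsen paths. For $x\in\mathcal P$ of period $m$, let $g_x$ be the lift of $\sigma^m$ fixing a chosen lift of $x$. Let $\mathcal S\subset H_{\mathbb Q}$ be the union of the subspaces $\mathbb QH_{[u]}$ and the lines $\mathbb Q\alpha(g_x)$. By Lemma 7.2, it is a finite union of subspaces.

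*Step 1: determinants.* Let $\rho$ be a complex representation of $G$ with finite image. It can be realized over a principal ring of $S$-integers. It transfers to $G'$ through the isomorphism of completions, so Theorem A applies with $i=1$.

The twisted chain complex of the mapping torus is the cone of $1-\Phi$, where $\Phi$ is the map induced by $\sigma$ on $C_*(\Gamma;\rho\otimes\alpha)$. Put $\delta_j=\det(1-\Phi_j)\in\mathbb C[H]$. Then $\delta_0$ is a product of terms $\det(1-\rho(g_x)t^{\alpha(g_x)})$ with $x\in\mathcal P$. Also

$$\log\delta_1=-\sum_{w\text{ closed}}\frac{\epsilon_w}{|w|}\operatorname{tr}\rho(g_w)\,t^{\alpha(g_w)},\tag{8}$$

as a formal series graded by $\deg$.

Let $q$ be an irreducible factor of $\delta_1$ that does not divide $\delta_0$. After localizing at $(q)$, the map $1-\Phi_0$ is invertible, and $M$ becomes $\operatorname{coker}(1-\Phi_1)$. So $q$ divides $\Delta$.

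Since $\delta_1$ is $1$ plus terms of positive degree, we can normalize its irreducible factors to have the same form. By Theorem A, each factor is then supported in one of the subspaces making up $\mathcal S$. Hence (8) is supported in $\mathcal S$.

*Step 2: $\alpha(g_w)\in\mathcal S$ for every closed walk $w$.* Suppose not, and put $h=\alpha(g_w)$. By Step 1, the finite sum
$$\sum_{v\text{ closed},\ \alpha(g_v)=h}\epsilon_v\operatorname{tr}\rho(g_v)$$
vanishes for every $\rho$ with finite image. Characters span the class functions of a finite group, and $G$ is conjugacy separable. So there is a closed walk $v$ with $g_v$ conjugate to $g_w$ and $\epsilon_v=-\epsilon_w$.

Rotating $v$ by one step conjugates $g_v$ by an element of degree one and preserves $\epsilon_v$. We may therefore assume $g_w=cg_vc^{-1}$ with $c\in F_n$. Then $g_w$ fixes both $\tilde x_w$ and $c\tilde x_v$.

If these points differ, the path between them projects to a periodic Nielsen path. If they coincide, the point is a vertex, since otherwise the local orientation sign of $g_w$ there would equal both $\epsilon_w$ and $\epsilon_v$. In either case $\tilde x_w$ lies over some $x\in\mathcal P$. Then $g_w$ is conjugate to a power of $g_x$, so $h\in\mathcal S$, a contradiction.

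*Step 3: the classes $\alpha(g_w)$ of the closed walks at a fixed edge $e_0$ span $H_{\mathbb Q}$.* Suppose $\psi:G\to\mathbb Z$ vanishes on them. For a walk $w$ from $e_0$ to $e$, the number $\pi(e)=\psi(g_w)$ then depends only on $e$. Define a function on the edges of $\tilde\Gamma$ by
$$\lambda(g\tilde e)=\psi(g)+\pi(e),\qquad g\in F_n.$$

Let $\tau$ be a lift of $\sigma^m$. The edges of $\tau(\tilde e_0)$ are the edges $\tau g_w^{-1}\tilde e$, for walks $w$ of length $m$ from $e_0$ to $e$. On all of them $\lambda$ equals $\psi(\tau)$.

By irreducibility, every turn crossed by some $\sigma^j(e)$ is crossed by some $\sigma^m(e_0)$. Since the local Whitehead graphs are connected, $\lambda$ is constant. So $\psi$ vanishes on $F_n$ and is a multiple of $\deg$. As $\deg g_w>0$, we get $\psi=0$.

These classes form a semigroup, and a spanning semigroup is not contained in a finite union of proper subspaces. If $H$ has rank at least two, Step 2 therefore gives $H=H_{[u]}$ for some $u$. In rank one this is automatic.

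*Step 4: $u=\pm1$.* Let $\rho$ be the permutation representation on $G/K\langle s\rangle$. By Shapiro's lemma, a generator of $G/F_n$ acts on $H_1(F_n;\rho)\subset C_1(\Gamma;\rho)$ with an eigenvalue off the unit circle. So the specialization of $\delta_1$ under $t^h\mapsto z^{\deg h}$ has a root off the unit circle.

Hence $\delta_1$ has a non-cyclotomic irreducible factor. This factor does not divide $\delta_0$, so it divides $\Delta$. Therefore $0\ne L_\Delta\subset H_{[1]}$, and Lemma 7.2 gives $u=\pm1$. Thus $AH$ is a subgroup of $H'$ that is dense in $\hat H'$, so $AH=H'$. ∎

### 8.2 Characteristic varieties

The next lemma extends the approximation argument of [Su] from subtori to regular subquotients.

**Lemma 8.1.** *Suppose $A$ is regular on finitely many subquotients $C_j/D_j$, with induced maps $\theta_j$. For every $m\ge1$ there is an injection $b:H\to H'$ with finite cokernel that induces every $\theta_j$ and agrees with $A$ modulo $m$.*

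*Proof.* Replace $m$ by a multiple such that $m\ge2$ and $mH$ is torsion-free. Consider the homomorphism of finitely generated abelian groups

$$\mathrm{Hom}(H,H')\to\mathrm{Hom}(H,H'/mH')\oplus\bigoplus_j\mathrm{Hom}(C_j,H'/D_j').$$

Its completion sends $A$ to $(A\bmod m,(\theta_j)_j)$. This element of the target lies in the closure of the image, so it has a preimage $b$.

Since $b$ is an isomorphism modulo $m$, its cokernel is finite. Its kernel is then finite and contained in $mH$, so it is trivial. ∎

Choose a finitely generated subring $R\subset k$ such that all components of all $\mathcal V_s(G,k)$ and $\mathcal V_s(G',k)$ are defined over its fraction field. Put $M=H_1(G;R[H])$.

The module $H_0(G;R[H])$ vanishes locally at every character $\chi\ne1$, so $H_1(G;k_\chi)=M\otimes_\Lambda k_\chi$ for such $\chi$. Away from $1$, the variety $\mathcal V_s(G,k)$ is therefore the zero set of $\mathrm{Fitt}_{s-1}M$. Apart from $\{1\}$, its components are the zero sets $X$ of the minimal primes $P$ of this ideal with $P\cap R=0$.

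Lemma 7.1 and Theorem C match these components with those for $G'$. Corresponding components $X,X'$ are isomorphic, and $1\in X$ if and only if $1\in X'$. Since $H\cong H'$, the point $\{1\}$ is a component for $G$ exactly when it is one for $G'$.

Apply Lemma 8.1 to the finitely many subquotients $C(P)/D(P)$. Since $\theta\bar P=\bar P'$, we have $b^*X'\subset X$. The morphism $b^*$ is finite and the dimensions agree, so $b^*X'=X$. ∎

### 8.3 Metabelian groups

The group $G'$ embeds in $\hat G$, so it is metabelian. Take $R=\mathbb Z$ and $M=H_1(G;\mathbb Z[H])\cong[G,G]$.

For a homomorphism $\chi:H\to\mathbb R$, call an element of the form $1+\sum_{\chi(h)>0}c_ht^h$ *$\chi$-monic*. Up to a sign convention, the Bieri–Strebel invariant $\Sigma_M$ consists of the nonzero $\chi$ for which $\operatorname{Ann}M$ contains a $\chi$-monic element [BS, Proposition 2.1]. The group $G$ is finitely presented if and only if every nonzero $\chi$ lies in $\Sigma_M\cup-\Sigma_M$ [BS, Theorem A].

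Products of $\chi$-monic elements are $\chi$-monic, and $\operatorname{Ann}M$ has the same radical as $\mathrm{Fitt}_0M$. So $\chi\in\Sigma_M$ if and only if every minimal prime $P$ of $\mathrm{Fitt}_0M$ contains a $\chi$-monic element.

If $\chi|_{D(P)}\ne0$, then $P$ contains such an element, of the form $1-t^h$. If $\chi|_{D(P)}=0$, then $P$ contains one if and only if $\bar P$ does, for the induced character of $C(P)/D(P)$. This follows from homogeneity for the $H/C(P)$-grading.

Apply Lemma 7.1, Theorem C and Lemma 8.1 to these primes. The resulting map $b$ sends $D(P)$ onto a finite-index subgroup of $D(P')$ and induces $\theta$. By the criterion just given, $\chi'\in\Sigma_{M'}$ if and only if $\chi'\circ b\in\Sigma_M$. The map $\chi'\mapsto\chi'\circ b$ is a linear isomorphism, so both assertions follow. ∎
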